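\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Weak Geometrization of Expanding Cosmological Space-Times without Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rescaled slices of an expanding CMC cosmological space-time approach a weak geometrization, provided only that the lapse is bounded below and has small oscillation at the Hubble scale. Nothing is assumed about the size of the curvature or of the second fundamental form. The hyperbolic limit is unique, its volume is the limit of the reduced volume, and matter of non-negative pressure is allowed.
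\end{abstract}

\maketitle

\section{Introduction.}

Let $({\bf M},{\bf g})$ be a $3+1$ dimensional space-time foliated by compact Cauchy surfaces $\Sigma_\tau$ of constant mean curvature (CMC) $\tau$. Suppose it expands forever, in the sense that $\tau$ increases to $0$. We study the shape of the slices at late times, once the overall expansion has been scaled out.

In the picture proposed by Fischer--Moncrief \cite{FM} and Anderson \cite{A1}, the rescaled slices split into hyperbolic pieces and a collapsing graph manifold. Such a splitting is called a weak geometrization. Anderson proved, in \cite[Thm.~0.3]{A1} and \cite[Thm.~6.2]{A2}, that it emerges along subsequences in vacuum space-times whose curvature ${\bf R}$ satisfies
\begin{equation}\label{e1.1}
t_\tau^2|{\bf R}|+t_\tau^3|\nabla{\bf R}|\le C,
\end{equation}
where $t_\tau$ is the proper time from an initial slice. He asked in \cite{A1} whether decay of the curvature is really needed. The decay is not automatic: Ringstr\"om \cite{Ri} showed that it fails for general Bianchi VIII solutions.

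Later work changed the form of the curvature hypothesis. Lott \cite{Lo} uses the type-III bound $|{\bf R}|\le C\tau^2$, with no derivative. Reiris \cite{Re} obtains a persistent geometrization from bounds on the Bel--Robinson energies of orders zero and one. Less is known with no such hypothesis. Lott \cite{Lo} shows that the rescaled flow becomes scale-invariant in an integral sense, which does not identify a limit geometry. Mondal--Yau \cite{MY} prove convergence off sets of small volume when the slices are hyperbolizable and the reduced volume is assumed to tend to its infimum.

Here we replace the curvature hypothesis by the conditions (\ref{e1.4})--(\ref{e1.5}) below, which concern the lapse alone. They involve no derivative of the metric, and are strictly weaker than both (\ref{e1.1}) and the type-III bound. The main result, Theorem \ref{t6.2}, states that the rescaled slices then converge in $L^p$ to a weak geometrization. No subsequence is needed, and the hyperbolic part carries all of the limiting volume.

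The proof starts from the lapse equation, which turns small oscillation of the lapse into a Hardy inequality for the second fundamental form. By the Einstein equations, the curvature of the Wick-rotated four-dimensional metric is essentially the divergence of a tensor obeying this inequality. That suffices to run the Ricci flow of the Wick-rotated metric for a definite time, even where it is collapsed. The flow carries each slice to a nearby slice of bounded curvature, to which Cheeger--Gromov theory applies.

Several ideas are borrowed. Smoothing by the Ricci flow goes back to \cite{BMR}; see \cite{KoL}, \cite{Le} for rough and Kato-type data. The Riemannian metric attached to a time-like unit field is a standard tool, cf.\ \cite{CL}. Our maximum principle argument is modelled on that of Li--Yau \cite{LY}, and the use of the flow to obtain $L^p$ closeness of metrics follows Lee--Naber--Neumayer \cite{LNN}.

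\medskip

We now fix the setting. Let $\Sigma$ be a closed, connected, oriented 3-manifold, and let $t=3/|\tau|$ be the Hubble time. We assume the foliation is smooth and exists for all $t\in[t_0,\infty)$. Identifying the slices along their future unit normal $n$, write
\begin{equation}\label{e1.2}
{\bf g}=-N^2dt^2+g_t .
\end{equation}
In place of the vacuum equations we require only that, for some $\Lambda>0$ and all unit vectors $v$ tangent to the slices,
\begin{equation}\label{e1.3}
|{\bf Ric}(v,v)|\le\Lambda\,{\bf Ric}(n,n).
\end{equation}
This holds in vacuum. It also holds, with $\Lambda=4$, for matter obeying the dominant energy condition whose spatial stress has non-negative trace, such as dust, radiation, Vlasov matter and Maxwell fields. The hypotheses on the lapse are that, for some $c,\varepsilon\in(0,1]$ and some $r>0$,
\begin{gather}
N\ge c,\label{e1.4}\\
|N(x,t)-N(y,t)|\le\varepsilon\quad\text{whenever }d_{g_t}(x,y)\le rt.\label{e1.5}
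\end{gather}
The number $\varepsilon$ will have to be small, but the required smallness does not depend on $r$. No control of $N$ in the time direction is assumed. Conditions (\ref{e1.2})--(\ref{e1.5}) are in force through \S6.

\section{Monotonicity and the Lapse.}

Put $s=\log t$, $s_0=\log t_0$ and $\gamma_s=t^{-2}g_t$. In this section the connection $D$, the Laplacian, the norms and the measure $d\mu$ are those of $\gamma=\gamma_s$. Write the second fundamental form as $K=-t(\gamma+\sigma)$, with $\sigma$ trace-free, and set
\[
q=|\sigma|^2+t^2{\bf Ric}(n,n)\ge0,\qquad U=q+|D\log N|^2 .
\]
In these variables the evolution equations and the lapse equation read
\begin{gather}
\partial_s\gamma=2N\sigma-2(1-N)\gamma,\label{e2.1}\\
N(\Ric_\gamma+2\gamma)=D^2N-\partial_s\sigma+(1-N)\gamma-(1+N)\sigma+2N\sigma^2+N\,{\bf Ric}|_{T\Sigma},\label{e2.2}\\
\Delta N=Nq-3(1-N).\label{e2.3}
\end{gather}
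The maximum principle gives $N\le1$. By (\ref{e2.1}), $\partial_s\,d\mu=-3(1-N)\,d\mu$. Hence the reduced volume $V(s)=\vol\gamma_s$ decreases to a limit $V_\infty\ge0$; this is the monotonicity of \cite{FM}. Integrating (\ref{e2.3}) against $1$ and against $N$ bounds both $\int Nq$ and $\int|DN|^2$ by $3\int(1-N)=-V'$. So
\begin{equation}\label{e2.4}
\int_s^\infty\!\!\int_\Sigma(U+1-N)\,d\mu\,ds'\le C(c)\,(V(s)-V_\infty).
\end{equation}

The oscillation bound enters only through the following lemma.

\begin{lemma}\label{l2.1}
On every slice, and for every smooth function $\phi$,
\begin{equation}\label{e2.5}
\int U\phi^2\,d\mu\le17\varepsilon c^{-2}\int|D\phi|^2d\mu+C(c,r)\int\phi^2d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Subdividing a geodesic gives $|N(x)-N(y)|\le\varepsilon+\varepsilon d_\gamma(x,y)/r$. So the function $\bar N(x)=\min_y\{N(y)+\varepsilon d_\gamma(x,y)/r\}$ is $(\varepsilon/r)$-Lipschitz, and $0\le N-\bar N\le\varepsilon$. Multiply $\Delta N\ge-3$ by $(N-\bar N)\phi^2$ and integrate by parts. With $I=\int\phi^2|DN|^2$, this gives
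\[
I\le\frac\varepsilon r\int\phi^2|DN|+2\varepsilon\int|\phi||D\phi||DN|+3\varepsilon\int\phi^2 .
\]
Therefore $I\le8\varepsilon^2\int|D\phi|^2+(2\varepsilon^2r^{-2}+6\varepsilon)\int\phi^2$. Testing (\ref{e2.3}) with $\phi^2$ now gives
\[
\int Nq\phi^2\le\varepsilon\int|D\phi|^2+\varepsilon^{-1}I+3\int\phi^2\le9\varepsilon\int|D\phi|^2+C(r)\int\phi^2 .
\]
Add the two estimates and use $N\ge c$.
\end{proof}

\section{Rescalings and Wick Rotation.}

The term $\partial_s\sigma$ in (\ref{e2.2}) is not controlled on any single slice. It is a divergence in four dimensions, so we work there.

Fix a late time $s_*$, with $\ell=(s_*-s_0)/2\ge10$. For $\theta\in\mathbb R$ let $a=\cosh(\theta/\ell)$ and $s(\theta)=s_*+\int_0^\theta a^{-1}$. On $X=\Sigma\times\mathbb R$ consider the Riemannian metric
\begin{equation}\label{e3.1}
h=N^2d\theta^2+a^2\gamma_{s(\theta)}=\frac{N^2ds^2+\gamma_s}{\cos^2((s-s_*)/\ell)},\qquad|s-s_*|<\pi\ell/2 .
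\end{equation}
It induces $\gamma_{s_*}$ on $\{\theta=0\}$. In \S\S3--4 the symbols $\nabla$, $\Delta$, $\Rm$, $dv$ and all norms refer to the four-dimensional metric, unless marked otherwise. Put
\[
T=N^{-1}\partial_\theta,\qquad\hat U=a^{-2}U,\qquad z=(1-N)+\ell^{-1}+(1-a^{-2})\le3 .
\]

Call a tensor {\it tame} if it and each of its covariant derivatives are bounded on $X$, with bounds that may depend on $s_*$. Since $h$ is smoothly conformally compact, it is complete, has positive injectivity radius, and has tame curvature. The fields $T$, $N$, $\hat U$, $D\log N$ and $a\sigma$ are tame as well. Tameness is used only to justify maximum principles and integrations by parts. Constants denoted $C$ never depend on $s_*$.

Let $\chi_0=\exp(-\sqrt{1+\theta^2})$. We have $dv=Na^4ds\,d\mu$, $a^4\chi_0\le1$ and $1-a^{-2}\le\theta^2/\ell^2$. Since $s_*-\pi\ell/2\to\infty$, (\ref{e2.4}) gives
\begin{equation}\label{e3.2}
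\int_X\chi_0\,dv\le C,\qquad\int_X(\hat U+z)\chi_0\,dv\to0\quad\text{as }s_*\to\infty .
\end{equation}

For a vector $Y$, let $P=h-Y\otimes Y$ and $J(Y)_{ijkl}=P_{ik}P_{jl}-P_{il}P_{jk}$. When $|Y|=1$, this is the curvature tensor of $\mathbb R\times\mathbb H^3$, with $Y$ along the first factor.

\begin{lemma}\label{l3.1}
There are a tame $5$-tensor $\kappa$ and a tame $4$-tensor $B$ with $\Rm=\dv\kappa+B$ and
\begin{equation}\label{e3.3}
|\kappa|+|\nabla T|\le C(\hat U^{1/2}+z),\qquad|B-J(T)|\le C(\hat U+\hat U^{1/2}+z),
\end{equation}
where $C=C(c,\Lambda)$.
\end{lemma}

\begin{proof}
The acceleration of $T$ is dual to $-\alpha$, where $\alpha=D\log N$. By (\ref{e2.1}), the slices have second fundamental form
\[
\frac1{2N}\partial_\theta(a^2\gamma)=a\sigma+\frac{a'-(1-N)}{aN}\,a^2\gamma .
\]
Since $|\alpha|^2+|a\sigma|^2\le\hat U$ and $|a'/a|\le\ell^{-1}$, the bound on $\nabla T$ follows.

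Call a tensor admissible if it has the form $\dv\kappa+B'$, with $\kappa$ and $B'$ bounded by the respective right sides in (\ref{e3.3}). Suppose $|S|\le C(\hat U^{1/2}+z)$. Any tensor obtained from $\nabla S$ by multiplying with copies of $h$ and $T$ and contracting is then admissible. Indeed, moving the copies of $T$ under the derivative costs only $C|S||\nabla T|$. We must show that $\Rm-J(T)$ is admissible.

The components of $\Rm$ with an entry $T$ are determined by $R(\cdot,\cdot)T$, which is the antisymmetrization of $\nabla(\nabla T)$. They are therefore admissible, and the same components of $J(T)$ vanish.

By the Gauss equation, the tangential components equal the curvature of the slice up to $O(|\nabla T|^2)$. In dimension three this curvature is a linear function of $\Ric_\gamma$, with coefficients built from $h-T\otimes T$. Also $\gamma=h-T\otimes T+O(z)$. So it suffices to show that $\Ric_\gamma+2\gamma$ is admissible. Divide (\ref{e2.2}) by $N$. On tangential vectors,
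\[
N^{-1}D^2N=\nabla\alpha+\alpha\otimes\alpha,\qquad N^{-1}\partial_s\sigma=\nabla_T(a\sigma)+(a\sigma)*\nabla T-\frac{a'}{aN}\,a\sigma .
\]
Both are admissible. The remaining terms are $O(\hat U+\hat U^{1/2}+z)$, by (\ref{e1.3}) in the case of the last one.
\end{proof}

It matters here that the lapse is kept in (\ref{e3.1}). Because of this, $\partial_sN$ occurs neither in $\nabla T$ nor in the bounds (\ref{e3.3}).

Next we convert the Hardy inequality into a pointwise inequality.

\begin{lemma}\label{l3.2}
Given $A\ge1$, suppose $\varepsilon\le\varepsilon(A,c,\Lambda)$. Then there are a constant $L\ge1$, independent of $s_*$, and a tame function $f$ such that
\begin{gather}
|B|+2A\big(|\nabla f|^2+|\kappa|^2+|\nabla T|^2\big)\le L-\Delta f,\label{e3.4}\\
\int|\nabla f|^2\chi_0\,dv\le C\int\hat U\chi_0\,dv .\label{e3.5}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{e3.3}), $|B|+2A(|\kappa|^2+|\nabla T|^2)\le C_1A(\hat U+1)$ with $C_1=C_1(c,\Lambda)$. Put $\mathcal U=2C_1A^2\hat U$. Integrate (\ref{e2.5}) over the slices, using $a\ge1$ and $c\le N\le1$. If $136\,C_1A^2\varepsilon\le c^3$, we get
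\[
\int\mathcal U\phi^2dv\le\tfrac14\int|\nabla\phi|^2dv+L_1\int\phi^2dv,\qquad\phi\in H^1(X),
\]
with $L_1$ independent of $s_*$. Let $L_2=2L_1+c^{-2}+1$. Since $\mathcal U=O(a^{-2})$ lies in $L^2(X)$, the equation
\[
-\Delta w-\mathcal Uw+L_2w=\mathcal U
\]
has a solution $w\in H^1(X)$. Testing with its negative part shows that $w\ge0$, and interior elliptic estimates show that $w$ is tame. For $f=(2A)^{-1}\log(1+w)$ we have
\[
-\Delta f-2A|\nabla f|^2=\frac{-\Delta w}{2A(1+w)}\ge C_1A\hat U-L_2 .
\]
This is (\ref{e3.4}) with $L=C_1A+L_2$.

Now test the equation with $\chi_0w$, and put $\phi=\chi_0^{1/2}w$. Since $|\nabla\chi_0|\le c^{-1}\chi_0$,
\[
\int|\nabla\phi|^2+(L_2-c^{-2})\int\phi^2\le\int\mathcal U\phi^2+\int\mathcal U\chi_0^{1/2}\phi\le2\int\mathcal U\phi^2+\tfrac14\int\mathcal U\chi_0 .
\]
Thus $\frac12\int|\nabla\phi|^2+\int\phi^2\le\frac14\int\mathcal U\chi_0$, which implies (\ref{e3.5}).
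\end{proof}

\section{Smoothing by the Ricci Flow.}

Let $h_\lambda$ be the complete Ricci flow of bounded curvature with $h_0=h$. We use the following standard facts \cite{Sh}, \cite{Ch}. The flow exists for a short time and continues as long as its curvature stays bounded. Tame initial data for it, or for a linear heat equation along it, stay uniformly tame on compact time intervals. The maximum principle holds for bounded subsolutions.

Let $\Box=\nabla_\lambda-\Delta$, where $\nabla_\lambda$ is the time derivative in Uhlenbeck's moving orthonormal frames. For any tensor $S$,
\begin{equation}\label{e4.1}
\Box\Rm=\mathcal Q(\Rm),\qquad\Box\nabla S=\nabla\Box S+\Rm*\nabla S,
\end{equation}
with $\mathcal Q$ quadratic. No derivative of curvature appears in the second formula, cf.\ \cite{Ko}. The terms $\nabla\Ric*S$ from the variation of the connection cancel the terms $\dv\Rm*S$ from $[\Delta,\nabla]$, by the second Bianchi identity. For a function $u$ one has exactly $\Box\nabla u=\nabla\Box u$.

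Extend $f$ and $\kappa$ by $\Box f=0$ and $\Box\kappa=0$. Let $Y$ solve $\Box Y=0$ with $Y_0=T$. At each time put
\[
B=\Rm-\dv\kappa,\qquad W=|\nabla f|^2+|\kappa|^2+|\nabla Y|^2,\qquad E=|\nabla^2f|^2+|\nabla\kappa|^2 .
\]
Below, $C_0$ denotes an absolute constant. By (\ref{e4.1}),
\begin{equation}\label{e4.2}
\Box W\le-2E+C_0|\Rm|W,\qquad\Box\Delta f=2\langle\Ric,\nabla^2f\rangle,\qquad\Box B=\mathcal Q(\Rm)+\Rm*\nabla\kappa .
\end{equation}
Differential inequalities for a norm $|S|$ are understood as limits of those for $(|S|^2+\delta')^{1/2}$ as $\delta'\to0$.

\begin{proposition}\label{p4.1}
Suppose (\ref{e3.4}) holds with $A$ larger than an absolute constant. Then the flow exists for $0\le\lambda\le\lambda_0=(2AL)^{-1}$, and on this interval
\begin{gather}
|\Rm|+|B|+AW\le C_0\min\{(A\lambda)^{-1},\,L+E^{1/2}\},\label{e4.3}\\
0\le1-|Y|^2\le C_0A^{-2}.\label{e4.4}
\end{gather}
\end{proposition}

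\begin{proof}
Consider an interval $[0,\lambda_1]\subset[0,\lambda_0]$ on which the flow exists and
\begin{equation}\label{e4.5}
|B|+2AW\le4L-\Delta f .
\end{equation}
By (\ref{e3.4}) and tameness, such an interval exists. Put $\Gamma=L^2+E$. Then $|\Rm|+|B|+AW\le C_0\Gamma^{1/2}$. So (\ref{e4.1}) and (\ref{e4.2}) give
\[
|\Box\Delta f|\le C_0\Gamma,\qquad\Box|B|\le C_0\Gamma,\qquad\Box|\Rm|\le C_0\Gamma .
\]
Let $\tilde W=AW-2AL^2\lambda$. Then $AW-L\le\tilde W\le AW$ and $\Box\tilde W\le(C_0-2A)\Gamma$. Hence, for large $A$,
\begin{equation}\label{e4.6}
\Box(\tilde W+F)\le-A\Gamma\quad\text{for }F=\tfrac12(\Delta f+|B|),\quad F=|\Rm|-\Delta f,\quad F=\Delta f .
\end{equation}

The first choice of $F$ shows that $\Delta f+|B|+2\tilde W\le L$ is preserved. Thus
\begin{equation}\label{e4.7}
|B|+2AW\le3L-\Delta f .
\end{equation}
This improves (\ref{e4.5}), which therefore persists up to $\lambda_0$ for as long as the flow exists.

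For the second choice, let $\Phi=5L-\Delta f+|\Rm|+\tilde W$. By (\ref{e4.7}),
\[
|\Rm|+|B|+2AW\le\Phi\le C_0\Gamma^{1/2}.
\]
So $\Box\Phi\le-A\Phi^2/C_0$, and the maximum principle gives $\Phi\le C_0/(A\lambda)$. This proves (\ref{e4.3}). In particular the curvature cannot blow up by time $\lambda_0$.

For the third choice, $S=3L-\Delta f-\tilde W$ satisfies $\Box S\ge0$ and $AW\le S\le\Phi$. Therefore
\[
0\le\Box(1-|Y|^2)=2|\nabla Y|^2\le2S/A\le\Box(2\lambda S/A).
\]
Both $1-|Y|^2$ and $\lambda S$ vanish initially. So $0\le1-|Y|^2\le2\lambda S/A\le C_0A^{-2}$.
\end{proof}

We now return to three dimensions.

\begin{proposition}\label{p4.2}
Let $p\ge7$ and suppose $\varepsilon\le\varepsilon(c,\Lambda,p)$. For each large $s$ there are a smooth metric $\bar\gamma_s$ on $\Sigma$ and a function $m_s\ge0$ with $e^{-m_s}\bar\gamma_s\le\gamma_s\le e^{m_s}\bar\gamma_s$, such that the following hold. The volume of $\bar\gamma_s$, its curvature, and each covariant derivative of its curvature are bounded independently of $s$. Moreover,
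\begin{equation}\label{e4.8}
\int_\Sigma\Big(e^{pm_s}-1+|\Ric_{\bar\gamma_s}+2\bar\gamma_s|_{\bar\gamma_s}\Big)\,d\mu_{\bar\gamma_s}\to0\quad\text{as }s\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
We carry out the construction for $s=s_*$. In Steps 1 and 2, constants depend only on $c$ and on the order of differentiation.

{\it Step 1: a smooth foliation.} Let $u$ solve $\Box u=0$ with $u_0=\theta$ and $u-\theta$ bounded. Then $\omega=\nabla u$ solves $\Box\omega=0$, with $\omega_0=T/N$. The norm of a solution of the heat equation is a subsolution. Since $c\le N\le1$, the maximum principle gives
\[
|Y-c\omega|\le1-c,\qquad|Y-c\omega|+c|\omega|\le1 .
\]
Take $A$ so large that (\ref{e4.4}) gives $1-|Y|\le c/2$. Then $1/2\le|\omega|\le1/c$. Put $\nu=\omega/|\omega|$. Squaring $|Y-c\omega|\le1-c|\omega|$ gives $2c|\omega|(1-\langle Y,\nu\rangle)\le1-|Y|^2$. Hence
\begin{equation}\label{e4.9}
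|\nu-Y|^2\le2c^{-1}(1-|Y|^2).
\end{equation}

We may assume $|\Rm|\le1/\lambda$. Shi's estimates, and the corresponding Bernstein estimates for $\Box S=0$ on $[\lambda/2,\lambda]$, then give
\begin{equation}\label{e4.10}
\lambda|\nabla^k\Rm|+\lambda^{1/2}|\nabla^k\kappa|+|\nabla^kY|+|\nabla^k\omega|+|\nabla^k\nu|\le C_k\lambda^{-k/2},\qquad k\ge0 .
\end{equation}
In particular $|\partial_\lambda u|=|\Delta u|\le C\lambda^{-1/2}$.

The flow $\Psi_\lambda$ of the vector field $-(\Delta u/|\omega|)\nu$ keeps $u$ constant. So it maps $\Sigma\times\{0\}$ diffeomorphically onto the leaf $\{u_\lambda=0\}$. Define metrics on $\Sigma$ by
\[
\tilde\gamma_\lambda=(1+4\lambda)^{-1}\Psi_\lambda^*h_\lambda|_{\Sigma\times\{0\}} .
\]
Then $\tilde\gamma_0=\gamma_{s_*}$, and we take $\bar\gamma_{s_*}=\tilde\gamma_{\lambda_0}$.

{\it Step 2: choice of constants.} Put $J_\lambda=(1+4\lambda)^{-1}J$. The deviation from the model flow on $\mathbb R\times\mathbb H^3$ is measured by
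\[
\xi=\big(\lambda^2|\Rm-J_\lambda(\nu)|^2+\lambda|\nabla\nu|^2\big)^{1/2}.
\]
By (\ref{e4.10}), $|\nabla\xi|\le C\lambda^{-1/2}$. We have
\[
\partial_\lambda\tilde\gamma_\lambda=-\frac2{1+4\lambda}\,\Psi_\lambda^*\Big(\Ric+\frac{2h_\lambda}{1+4\lambda}+\frac{\Delta u}{|\omega|}\nabla\nu\Big)\Big|_{T\Sigma}.
\]
Therefore
\begin{equation}\label{e4.11}
\lambda|\partial_\lambda\tilde\gamma_\lambda|_{\tilde\gamma_\lambda}\le C\xi .
\end{equation}

By (\ref{e4.3}) and $\lambda_0\le1/A$, the quantities $\lambda|\Rm|$, $\lambda|J_\lambda(\nu)|$ and $\lambda^{1/2}|\nabla Y|$ are at most $C/A$. By (\ref{e4.4}) and (\ref{e4.9}), so is $|\nu-Y|$. Interpolating along geodesics with $|\nabla^2(\nu-Y)|\le C/\lambda$ gives $\lambda^{1/2}|\nabla(\nu-Y)|\le CA^{-1/2}$. Thus $\xi\le CA^{-1/2}$.

Fix $A=A(c,p)$ large enough for all the preceding and following requirements, and so that
\begin{equation}\label{e4.12}
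\lambda|\partial_\lambda\tilde\gamma_\lambda|_{\tilde\gamma_\lambda}\le\delta:=\frac1{20(p+1)} .
\end{equation}
Lemma \ref{l3.2} now fixes $\varepsilon$, and then $L$ and $\lambda_0$. From here on $C$ may depend on all of these, but still not on $s_*$.

{\it Step 3: weighted estimates.} Let $\chi=\exp(-\sqrt{1+u^2})$ and $[F]=\int_XF\chi\,dv_\lambda$. The weight decays faster than the volume grows, so we may integrate by parts. Since $|\partial_\lambda\chi|+|\Delta\chi|\le C\lambda^{-1/2}\chi$, for $F\ge0$ we have
\begin{equation}\label{e4.13}
\frac d{d\lambda}[F]\le\big[\Box F+C_0|\Rm|F\big]+C\lambda^{-1/2}[F].
\end{equation}
Let $B'=B-J_\lambda(Y)$, and let $\eta$ be the value of $[W]^{1/2}+[\,|B'|\,]$ at $\lambda=0$. By (\ref{e3.2}), (\ref{e3.3}) and (\ref{e3.5}), $\eta\to0$ as $s_*\to\infty$. Assume $\eta\le1$.

Treating $E\le L^2$ and $E>L^2$ separately, (\ref{e4.3}) gives $|\Rm|W\le C_0(LW+E/A)$. Hence $\Box W+C_0|\Rm|W\le-E+CW$, because $A$ is large. Apply (\ref{e4.13}) and Gronwall's inequality to $F=W$. Then apply them to $F=1$, using $|\Rm|\le C(1+E)$. The result is
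\begin{equation}\label{e4.14}
[W]+\int_0^{\lambda_0}[E]\,d\lambda\le C\eta^2,\qquad[1]\le C .
\end{equation}

Next let $y=[1-|Y|^2]$. For large $A$ we have $C_0|\Rm|\le1/(2\lambda)$, so
\[
y'\le C\eta^2+\Big(\frac1{2\lambda}+C\lambda^{-1/2}\Big)y .
\]
By tameness $\lambda^{-1/2}y\to0$ as $\lambda\to0$. Integrating gives
\begin{equation}\label{e4.15}
[1-|Y|^2]\le C\eta^2\lambda .
\end{equation}

Since $\mathbb R\times\mathbb H^3$ evolves by scaling its second factor by $1+4\lambda$, we have $\mathcal Q(J(Y))=-4J(Y)$ when $|Y|=1$. As $J$ is a polynomial and $\Box Y=0$, it follows that
\[
|\Box J_\lambda(Y)-\mathcal Q(J_\lambda(Y))|\le C(W+1-|Y|^2).
\]
Also $\Rm-J_\lambda(Y)=\dv\kappa+B'$, and $|\Rm|+|B'|\le C(1+E^{1/2})$ by (\ref{e4.3}). So (\ref{e4.2}) gives
\begin{align*}
\Box|B'|+C_0|\Rm||B'|&\le C(1+E^{1/2})(|B'|+E^{1/2})+C(W+1-|Y|^2)\\
&\le C\big(|B'|+E^{1/2}+E+W+1-|Y|^2\big).
\end{align*}
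With (\ref{e4.13})--(\ref{e4.15}) and the Cauchy--Schwarz inequality, this yields $[\,|B'|\,]\le C\eta$.

Finally let $\zeta=(\lambda^{1/2}\kappa,\ \nu-Y)$. Then $|\nabla^k\zeta|\le C_k\lambda^{-k/2}$. By (\ref{e4.9}), (\ref{e4.14}) and (\ref{e4.15}), $[\,|\zeta|^2]\le C\eta^2\lambda$. One integration by parts gives $[\,|\nabla\zeta|^4]\le C\lambda^{-1}[\,|\zeta||\nabla\zeta|^2]$, and so $[\,|\nabla\zeta|^4]\le C\lambda^{-2}[\,|\zeta|^2]$. Now
\[
\xi\le C\big(\lambda|B'|+(\lambda W)^{1/2}+|\zeta|+\lambda^{1/2}|\nabla\zeta|\big),
\]
and each of the four terms is bounded. Therefore
\begin{equation}\label{e4.16}
[\xi^4]\le C\eta\lambda\qquad(0<\lambda\le\lambda_0).
\end{equation}

{\it Step 4: restriction to the leaf.} Apply the divergence theorem on $\{u\le0\}$ to $\xi^5\chi\nu$ and to $\chi\nu$. Since $|\nabla\xi|+|\nabla\nu|\le C\lambda^{-1/2}$, we obtain
\begin{equation}\label{e4.17}
\int_\Sigma\xi^5\,d\mu_{\tilde\gamma_\lambda}\le C\lambda^{-1/2}[\xi^4]\le C\eta\lambda^{1/2},\qquad\vol\tilde\gamma_{\lambda_0}\le C .
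\end{equation}
At $\lambda=\lambda_0$, the Gauss equation and (\ref{e4.10}) bound the curvature of $\bar\gamma=\tilde\gamma_{\lambda_0}$ and its derivatives. They also give $|\Ric_{\bar\gamma}+2\bar\gamma|\le C\xi$, whose integral tends to $0$ by (\ref{e4.17}).

Define functions on $\Sigma$ by $m(\lambda)=\int_\lambda^{\lambda_0}|\partial_{\lambda'}\tilde\gamma|_{\tilde\gamma}\,d\lambda'$. Then $e^{-m(\lambda)}\bar\gamma\le\tilde\gamma_\lambda\le e^{m(\lambda)}\bar\gamma$, and $e^{m(\lambda)}\le(\lambda_0/\lambda)^\delta$ by (\ref{e4.12}). In particular $d\mu_{\bar\gamma}\le C\lambda^{-3\delta/2}d\mu_{\tilde\gamma_\lambda}$. So H\"older's inequality and (\ref{e4.17}) give $\int\xi\,d\mu_{\bar\gamma}\le C\eta^{1/5}\lambda^{1/10-\delta}$. By (\ref{e4.11}),
\[
\int_\Sigma(e^{pm(0)}-1)\,d\mu_{\bar\gamma}\le C\int_0^{\lambda_0}\lambda^{-1-p\delta}\int_\Sigma\xi\,d\mu_{\bar\gamma}\,d\lambda\le C\eta^{1/5}\int_0^{\lambda_0}\lambda^{-19/20}d\lambda .
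\]
This tends to $0$, and we take $m_{s_*}=m(0)$.
\end{proof}

\section{Almost Hyperbolic Metrics with Bounded Curvature.}

In this section $g_i$ is a sequence of metrics on $\Sigma$ whose volumes, curvatures and covariant derivatives of curvature are uniformly bounded, and for which
\begin{equation}\label{e5.1}
\int_\Sigma|\Ric_{g_i}+2g_i|\,d\mu_{g_i}\to0 .
\end{equation}
A priori, a definite amount of volume could be spread over a long collapsed region. We first rule this out. The argument combines the commutator estimate behind the Margulis lemma \cite{BK} with an averaging inequality of the kind used in \cite{EMM}.

\begin{lemma}\label{l5.1}
$\lim_{w\to0}\limsup_{i\to\infty}\vol_{g_i}\{x:\inj(x)\le w\}=0$.
\end{lemma}

\begin{proof}
Fix $\rho>0$ small compared with the curvature bound. For $x\in\Sigma$, pull the metric back by $\exp_x$ to the ball of radius $10\rho$ in $T_x\Sigma$. Its coefficients are then uniformly bounded in every $C^k$. A {\it deck map} is an isometric embedding $\varphi$ of the ball of radius $5\rho$ into this ball, with $\exp_x\circ\,\varphi=\exp_x$. Each lift of $x$ in the ball of radius $2\rho$ is $\varphi(0)$ for exactly one deck map.

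For $|y|\le2\rho$, let $|\varphi|_y$ be the distance, in the orthonormal frame bundle, from a frame at $y$ to its image. Here a rotation through a small angle $\vartheta$ has length $\vartheta$. An isometry is determined by one frame through the exponential map. Hence $|\varphi|_y$, when small, is uniformly comparable to $\|\varphi-{\rm id}\|_{C^k}$ on the ball of radius $4\rho$, for each $k\ge1$.

Fix a small $\iota_0>0$ and let $\iota(x)$ be the minimum of $\iota_0$ and the numbers $|\varphi|_0$ with $\varphi\ne{\rm id}$. Intrinsically, $\iota$ is the length of the shortest geodesic loop in the frame bundle over $x$, truncated at $\iota_0$. So for $|y|\le\rho$, the number $\iota(\exp_xy)$ is given by the same formula with $|\varphi|_y$ in place of $|\varphi|_0$. It follows that $\log\iota$ oscillates by at most a fixed $\beta$ on each ball of radius $\rho$.

If $\inj(x)$ is very small, then $x$ has very many lifts. Two of the corresponding deck maps are then very close, and so $\iota(x)$ is small. It therefore suffices to estimate
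\[
v_i(k)=\vol_{g_i}\{\log\iota\le-k\}.
\]

Let $\mathcal A\phi(x)$ denote the mean of $\phi(\exp_xy)$ over $|y|=\rho$. We claim that there are $b,b'>0$ such that
\begin{equation}\label{e5.2}
\mathcal A\log\iota(x)\ge\log\iota(x)+b
\end{equation}
whenever $\iota(x)\le b'$ and $|\Ric+2g|\le b'$ on $B_x(10\rho)$.

To prove this, take any sequence of points $x_j$, in any of the metrics, at which both quantities tend to $0$. The pulled-back balls converge smoothly to a hyperbolic ball. Let $\varphi_j$ realize $\iota_j=\iota(x_j)$. Along a subsequence, $(\varphi_j-{\rm id})/\iota_j$ converges smoothly to a Killing field $Z$, and
\[
|\varphi_j|_y/\iota_j\to\|Z\|_y:=\big(|Z|^2+\tfrac12|\nabla Z|^2\big)^{1/2}(y),\qquad\|Z\|_0=1 .
\]
Let $y_j\to y$ with $|y_j|=\rho$, and let $\psi_j$ realize $\iota(\exp y_j)$. Then $|\psi_j|_{y_j}\le|\varphi_j|_{y_j}$ and $|\psi_j|_0\ge\iota_j$. So $(\psi_j-{\rm id})/\iota_j$ subconverges to a Killing field $Z'$ with $\|Z'\|_y\le\|Z\|_y$ and $\|Z'\|_0\ge1$.

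The commutator of $\varphi_j$ and $\psi_j$ is a deck map, equal in $C^1$ to ${\rm id}\pm\iota_j^2([Z,Z']+o(1))$. Its norm is less than $\iota_j$, so it is the identity. Thus $[Z,Z']=0$. In the Killing algebra $\mathfrak{sl}_2(\mathbb C)$, this forces $Z'$ to be a complex multiple of $Z$. Each norm $\|\cdot\|_y$ is Hermitian, since multiplication by $i$ exchanges translations and rotations at $y$. So $\|Z'\|_y=\|Z'\|_0\|Z\|_y\ge\|Z\|_y$, and equality holds. Hence $\iota(\exp y)/\iota_j\to\|Z\|_y$ uniformly on $|y|=\rho$.

Up to a constant factor, $\|Z\|^2$ is $\cosh2d$, with $d$ the distance to the axis of $Z$. In the parabolic case it is $e^{2d}$, with $d$ a Busemann function. Correspondingly, $\Delta\log\|Z\|^2$ equals $4+4\cosh^{-2}2d$ or $4$. The mean of $\log\|Z\|$ over the sphere of radius $\rho$ is therefore at least some $2b=2b(\rho)>0$. This proves the claim.

Let $\mathcal B_i$ be the $10\rho$-neighborhood of $\{|\Ric+2g_i|>b'\}$. By the derivative bound, each point of the latter set is the center of a ball of fixed radius on which $|\Ric+2g_i|>b'/2$. Take a maximal disjoint family of such balls. Volume comparison and (\ref{e5.1}) then give $\vol\mathcal B_i\to0$.

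Now let $\phi=\min(\log\iota,-k)$, with $k$ large. The geodesic flow preserves Liouville measure, so $\int(\mathcal A\phi-\phi)=0$. The integrand is at least $-\beta$ everywhere, and it vanishes where $\log\iota>-k+\beta$. By (\ref{e5.2}), it is at least $b$ on $\{\log\iota\le-k-\beta\}\setminus\mathcal B_i$. Hence
\[
v_i(k+\beta)\le\frac\beta{b+\beta}\,v_i(k-\beta)+\vol\mathcal B_i .
\]
So $\limsup_iv_i(k)$ decays geometrically in $k$.
\end{proof}

By a {\it hyperbolic manifold} we mean a finite, possibly empty, disjoint union of complete oriented 3-manifolds of curvature $-1$ and finite volume. A {\it truncation} is the compact part left after cutting off the cusps along horospherical tori.

\begin{proposition}\label{p5.2}
After passing to a subsequence, there are a hyperbolic manifold $(H,g_H)$, truncations $H_i$ exhausting $H$, and embeddings $\phi_i:H_i\to\Sigma$ with the following properties. For every $k$, $\|\phi_i^*g_i-g_H\|_{C^k(H_i)}\to0$. The closure $G_i$ of $\Sigma\setminus\phi_i(H_i)$ is a graph manifold, on which the injectivity radius tends to $0$ uniformly. Finally, $\vol_{g_i}G_i\to0$, so that $\vol g_i\to\vol H$.
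\end{proposition}

\begin{proof}
Any sequence of base points with injectivity radius bounded below has a smooth pointed subsequential limit. This limit is complete, has finite volume, and is hyperbolic by (\ref{e5.1}). By the Margulis lemma its volume is at least a universal positive constant. So, over all subsequences, only boundedly many such sequences of base points can move infinitely far apart from one another. Take a maximal collection, and let $H$ be the union of the limits.

By maximality, points with injectivity radius bounded below stay within bounded distance of the base points. A diagonal argument gives $H_i$ and $\phi_i$, with the injectivity radius tending to $0$ on $G_i$. We may also arrange that $\partial G_i$ has longer and longer collars which approach hyperbolic cusps.

A compact oriented 3-manifold with the given curvature bounds, sufficiently small injectivity radius everywhere, and nearly cuspidal boundary is a graph manifold; see \cite{CG}, and \cite[\S16]{KL} for the case with boundary. The last assertion is Lemma \ref{l5.1}.
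\end{proof}

In this situation we say that $g_i$ {\it converges to} $H$. The limit is unaffected by perturbations of the size occurring in Proposition \ref{p4.2}.

\begin{lemma}\label{l5.3}
Let $g_i$ and $g_i'$ converge to $H$ and $H'$. Suppose $e^{-n_i}g_i\le g_i'\le e^{n_i}g_i$ for functions $n_i\ge0$ with $\int(e^{2n_i}-1)(d\mu_{g_i}+d\mu_{g_i'})\to0$. Then $H$ and $H'$ are isometric.
\end{lemma}

\begin{proof}
Distance functions of $g_i'$ have $g_i$-gradient at most $e^{n_i/2}$, and $e^{n_i/2}-1\to0$ in $L^4(g_i)$. By Morrey's inequality, the maps $\phi_i$ are uniformly H\"older from any compact connected domain of $H$ into $(\Sigma,g_i')$. The images have bounded $g_i'$-diameter, and $g_i'$-volume bounded below. So they lie in the $\phi_i'$-image of a fixed compact subset of $H'$.

Thus $(\phi_i')^{-1}\phi_i$ subconverges locally uniformly to a map $H\to H'$. By weak lower semicontinuity of the gradient bound, this map is $1$-Lipschitz on each component. The inverse maps subconverge in the same way, and the two limits are inverse to each other.
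\end{proof}

\section{Asymptotics and Geometrization of 3-Manifolds.}

We recall the terminology of \cite{A1}, \cite{A2}.

\begin{definition}\label{d6.1}
A weak geometrization of $\Sigma$ is a splitting along finitely many disjoint tori into a truncated hyperbolic manifold and a graph manifold. Either part may be empty or disconnected. It is called strong if the tori are incompressible.
\end{definition}

\begin{theorem}\label{t6.2}
Given $c\in(0,1]$, $\Lambda>0$ and $p\in[1,\infty)$, there is $\varepsilon>0$ with the following property. Let $({\bf M,g})$ be an expanding CMC space-time (\ref{e1.2}), defined for all $t\ge t_0$ and satisfying (\ref{e1.3}), for instance a vacuum space-time. Suppose the lapse satisfies (\ref{e1.4}), and satisfies (\ref{e1.5}) for some $r>0$.

Then there is a hyperbolic manifold $(H,g_H)$ with
\begin{equation}\label{e6.1}
\vol H=V_\infty=\lim_{t\to\infty}t^{-3}\vol g_t .
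\end{equation}
For all large $s=\log t$ there are truncations $H_s$, exhausting $H$ as $s\to\infty$, and embeddings $\phi_s:H_s\to\Sigma$, such that the rescaled metrics $\gamma_s=t^{-2}g_t$ behave as follows.

(I). They converge on the hyperbolic part:
\[
\int_{H_s}\Big(|\phi_s^*\gamma_s-g_H|^p+|(\phi_s^*\gamma_s)^{-1}-g_H^{-1}|^p\Big)\,d\mu_{g_H}\to0 .
\]

(II). The closure $G_s$ of $\Sigma\setminus\phi_s(H_s)$ is a graph manifold, and $\vol_{\gamma_s}G_s\to0$. Thus $\Sigma=\phi_s(H_s)\cup G_s$ is a weak geometrization.

(III). There are metrics $\bar\gamma_s$ on $\Sigma$ of uniformly bounded curvature, which converge smoothly to $g_H$ on $H_s$ and collapse $G_s$, such that $\gamma_s-\bar\gamma_s$ and $\gamma_s^{-1}-\bar\gamma_s^{-1}$ tend to $0$ in $L^p(\Sigma,\bar\gamma_s)$.
\end{theorem}

\begin{proof}
We may assume $p\ge7$. Take $\varepsilon$, $\bar\gamma_s$ and $m_s$ from Proposition \ref{p4.2}. Since $(e^m-1)^p\le e^{pm}-1$, (\ref{e4.8}) gives the $L^p$ statement in (III). It also gives
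\begin{equation}\label{e6.2}
\int_\Sigma|d\mu_{\gamma_s}-d\mu_{\bar\gamma_s}|\le\int_\Sigma(e^{3m_s/2}-1)\,d\mu_{\bar\gamma_s}\to0 .
\end{equation}
By Proposition \ref{p5.2}, every sequence $s_i\to\infty$ has a subsequence along which $\bar\gamma_{s_i}$ converges to a hyperbolic manifold. By (\ref{e6.2}), that manifold has volume $V_\infty$.

It remains to show that the limit does not depend on the sequence. By the J{\o}rgensen--Thurston theorem \cite[Ch.~E]{BP}, the volumes of connected hyperbolic manifolds form a well-ordered set, and each is attained finitely often. So only finitely many hyperbolic manifolds, connected or not, have volume $V_\infty$. Assign to each large $s$ one of these, $H(s)$, which $\bar\gamma_s$ approximates best. Then $\bar\gamma_{s_i}$ converges to $H$ whenever $s_i\to\infty$ and $H(s_i)=H$.

Suppose $H(s)$ is not eventually constant. Then it fails to be locally constant at arbitrarily late times. So there are $s_i,s_i'\to\infty$ with $H(s_i)=H$ and $H(s_i')=H'\ne H$, with $|s_i-s_i'|$ as small as we please. As $\gamma_s$ is continuous in $s$, we may arrange that $e^{-1/i}\gamma_{s_i}\le\gamma_{s_i'}\le e^{1/i}\gamma_{s_i}$.

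Put $g_i=\bar\gamma_{s_i}$, $g_i'=\bar\gamma_{s_i'}$ and $n_i=m_{s_i}+m_{s_i'}+1/i$. Then $e^{-n_i}g_i\le g_i'\le e^{n_i}g_i$. Where $m_{s_i}\ge m_{s_i'}$, we have
\[
(e^{2n_i}-1)(d\mu_{g_i}+d\mu_{g_i'})\le2\,(e^{7m_{s_i}+4/i}-1)\,d\mu_{g_i},
\]
and the symmetric inequality holds elsewhere. By (\ref{e4.8}), Lemma \ref{l5.3} applies. It shows that $H$ and $H'$ are isometric, a contradiction.

Hence $\bar\gamma_s$ converges to a single $H$ as $s\to\infty$. This provides $H_s$ and $\phi_s$, and completes (III). Statements (I), (II) and (\ref{e6.1}) follow from (III), (\ref{e6.2}) and Proposition \ref{p5.2}.
\end{proof}

\begin{remark}\label{r6.3}
If $N\ge c$ and the functions $N(\cdot,t)$ are uniformly equicontinuous with respect to $t^{-2}g_t$, then the theorem applies for every $p$. This is the case if $t|DN|_{g_t}$ is bounded. More generally, (\ref{e1.5}) may be replaced by the Hardy inequality (\ref{e2.5}) itself.
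\end{remark}

\begin{remark}\label{r6.4}
By (\ref{e6.1}), the possible values of $V_\infty$ form a countable set. Either $V_\infty$ is at least the smallest volume of a non-empty hyperbolic manifold, or $V_\infty=0$ and $\Sigma$ is a graph manifold.
\end{remark}

\section{Relations with Curvature Bounds and Proper Time.}

We first check that the hypotheses of Theorem \ref{t6.2} follow from those of \cite{A2} and \cite{Lo}. By \cite[Thm.~3.4]{A1}, the bound (\ref{e1.1}) implies $t\le Ct_\tau$ at late times, and hence the type-III bound $|{\bf R}|\le Ct^{-2}$. In vacuum, the type-III bound controls $\sigma$ and the curvature of $\gamma_s$, by \cite[Prop.~2.2]{A1}. The minimum principle applied to (\ref{e2.3}) then gives $N\ge3/(3+\sup|\sigma|^2)$. Moreover $\Delta N$ is bounded, so interior elliptic estimates on local covers bound $|DN|_{\gamma_s}$. Thus Remark \ref{r6.3} applies.

The converse is false. Consider a spatially compact, expanding vacuum Bianchi space-time not of type IX. Its slices have non-positive scalar curvature, so the Hamiltonian constraint gives $|\sigma|^2\le6$. Hence $N=3/(3+|\sigma|^2)\ge1/3$, and $N$ is constant on each slice. These space-times all satisfy our hypotheses. They include the Bianchi VIII solutions of \cite{Ri}, for which $t_\tau^2|{\bf R}|$ is unbounded.

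The theorem in \cite{A2} is stated for the proper time rescaling $t_\tau^{-2}g_t$. That form of the statement also follows.

\begin{proposition}\label{p7.1}
Assume (\ref{e1.2})--(\ref{e1.4}). Then $c(t-t_0)\le t_\tau\le t-t_0$. If $V_\infty>0$, then $t_\tau/t\to1$. Consequently Theorem \ref{t6.2} remains true with $t_\tau^{-2}g_t$ in place of $t^{-2}g_t$.
\end{proposition}

\begin{proof}
A causal curve from the initial slice to time $t$ has length at most $\int N\,dt\le t-t_0$. The normal curves have length exactly $\int N\,dt\ge c(t-t_0)$.

We have $d\mu_{\gamma_s}=\exp\big(-3\int_{s_0}^s(1-N)\big)\,d\mu_{\gamma_{s_0}}$. So if $V_\infty>0$, there is a normal curve along which $\int^\infty(1-N)\,dt/t<\infty$. Along it $\int_{t_0}^t(1-N)\,dt'=o(t)$, and so $t_\tau/t\to1$. If $V_\infty=0$, then $H$ is empty, and the conclusions are insensitive to bounded rescalings.
\end{proof}

\begin{remark}\label{r7.2}
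Theorem \ref{t6.2} has the following limitations. The slices converge in $L^p$, whereas curvature bounds give convergence in $C^{1,\alpha}$. Global existence in CMC time is assumed, and the geodesic completeness asserted in part (I) of \cite[Thm.~6.2]{A2} is not addressed. We do not prove that the geometrization is strong, nor that the integral hypothesis of \cite{Re} implies ours. For space-times on which the lapse degenerates, or keeps a definite oscillation on scales $o(t)$, the question of weak geometrization remains open.
\end{remark}

\end{document}
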